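\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\def\eref#1{Eq.~(\ref{#1})}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\begin{document}
\begin{frontmatter}

\title{Operation modes and the unique reversal frequency of a friction driven structure for piezoelectric motors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tilted rod pressed against a rotor by a vibrating stator is a basic driving element of piezoelectric motors. Simulations of its non-smooth model have shown six operation modes, and opposite directions of motion at low and high frequency. In this contribution the model, extended by a spring preload, is analyzed with the full Coulomb law. Under an explicit amplitude bound, the six modes and permanent stick are proved to be the only steady states in continuous contact. At small amplitude the rotor is proved to reverse exactly once or never, according to whether one dimensionless number is below or above one. The limiting reversal frequency is found in closed form when the reversal occurs without stick. Uniqueness of the reversal is also proved at finite amplitude, in an explicit parameter region containing the design simulated earlier.
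\end{abstract}

\end{frontmatter}

\section{Introduction}

Piezoelectric motors use friction to turn a small stator vibration into long travel of a rotor or slider \cite{zhao}. In many designs the stator vibrates across the direction of travel, and a tilted elastic member supplies the tangential motion. The normal force then varies during the cycle and is coupled to the friction force, so that even the direction of travel is not evident from the geometry. Liu et al.\ \cite{liu} modeled such a structure as a spring-supported rod with one unilateral Coulomb contact. Their simulations showed six operation modes, and a rotor moving backward at low frequency and forward at high frequency. They did not determine whether the list of modes is complete, when a reversal must occur, or whether it can occur more than once.

Related work falls into three groups. The first concerns steady sliding regimes. Blekhman and Dzhanelidze \cite{bd,blekhman} obtained the regimes and mean velocities of a particle on a harmonically vibrating plane, and Hunstig et al.\ \cite{hunstig} analyzed inertia motors. The second concerns convergence to a periodic velocity, proved for several locomotion systems by Knyazkov and Figurina \cite{kf} and by Gidoni et al.\ \cite{gmr}. The third concerns reversal. Cicconofri and DeSimone \cite{cd} derived an inversion frequency for a bristle robot whose friction is linear in the sliding velocity, and an experimental study followed \cite{cb}. With Coulomb friction, Kim et al.\ \cite{kim} found both directions of motion numerically and experimentally. Barois et al.\ \cite{barois} obtained sliding thresholds analytically for a resonant structure and located its reversal numerically. These studies do not prove how many reversals occur under Coulomb friction.

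In this contribution, these questions are answered for the model of \cite{liu} in continuous contact. Theorem~\ref{t1} gives the complete list of modes at finite amplitude. Theorem~\ref{t2} gives a sharp criterion for reversal at small amplitude and shows that the reversal is unique, whichever mode it occurs in. Theorem~\ref{t3} proves uniqueness at finite amplitude under explicit conditions. The main step is to show that the displacement per period can cross zero in only one direction as the frequency rises. Lemma~\ref{l1} follows the monotonicity method of \cite{kf,gmr}. The small amplitude equation, its switching conditions and the step formula (\ref{np}) are of the classical type treated in \cite{bd}. No novelty is claimed for these tools.

\section{Dynamic model of the friction driven structure}

A rod of mass $m$ and length $l$ is hinged to the stator and supported by a spring of stiffness $k$. Its tilt angle is $\varphi$, and its tip touches a rotor of mass $m_2$. The stator displacement is $x_{10}(1-\cos\tau)$, where $\tau$ is the phase of a drive with angular frequency $\omega$. Primes denote derivatives in $\tau$, $\oint$ is the integral over one period, and
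\[
C=\cos\tau,\qquad \varepsilon=\frac{x_{10}}{l},\qquad J=\frac{m_2}{m},\qquad P=\frac{k}{m\omega^2}.
\]
Thus \emph{raising the frequency lowers $P$}. Let $u_1=\varepsilon(1-C)$, let $lu_2$ be the rotor position, and let $f_N,f_T$ be the contact forces in units of $ml\omega^2$. For an unloaded rotor,
\begin{equation}\label{model}
\left\{\begin{aligned}
&Ju_2''=f_T,\\
&\tfrac12u_1''\cos\varphi+\tfrac13\varphi''
=P\cos\varphi\,[\sin\varphi_0+(n-1)\varepsilon-\sin\varphi]\\
&\hspace{4.2cm}+f_T\sin\varphi-f_N\cos\varphi .
\end{aligned}\right.
\end{equation}
The parameter $n\ge1$ describes a preload, the mean compression of the spring being $nx_{10}$. The model of \cite{liu} is the case $n=1$.

In contact, $\sin\varphi=\sin\varphi_0-u_1$. It is assumed that $0<\varphi<\pi/2$ throughout. Then $t=\tan\varphi$ increases from $t_1$ at $C=-1$ to $t_0$ at $C=1$. As in \cite{liu}, the friction coefficient $\mu>0$ satisfies $\mu t_0<1$, which excludes the Painlev\'e paradox. The geometric nonlinearity is measured by
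\[
e=\frac{\varepsilon}{\sin\varphi\cos^2\varphi},\qquad \eta=\max_\tau e,\qquad\text{so that}\quad \frac{dt}{dC}=et .
\]
The tangential velocity of the tip is $(\cos\varphi)'=\varepsilon w$, where
\begin{equation}\label{w}
w=t\sin\tau,\qquad w'=t\,[C-e(1-C^2)] .
\end{equation}
Since $\varphi''=-\varepsilon(C+tw')\cos\varphi$, the rod equation becomes exactly
\begin{equation}\label{R}
f_N-tf_T=\varepsilon R,\qquad R=P(n-C)+R_0,
\end{equation}
with
\begin{equation}\label{R0}
R_0=\frac{tw'}3-\frac C6=Q(t)\,C-\frac{et^2}{3}(1-C^2),\qquad Q(t)=\frac{2t^2-1}{6}.
\end{equation}
Write $q=Q(t_0)$.

\section{Contact between the rod and rotor}

\subsection{Contact regimes}

Because $|f_T|\le\mu f_N$ and $\mu t<1$, no admissible contact force exists when $R<0$. When $R>0$ the contact cannot open, since with zero contact force the gap would have acceleration $-3\varepsilon R\cos^2\varphi$. The set of $P>0$ for which $R>0$ at all phases is called the \emph{contact band}, and all results concern this band. As $R$ is nondecreasing in $P$, the band contains every value above any of its points. In the band
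\begin{equation}\label{band}
(n+1)P>Q(t_1),\qquad (n-1)P+q>0 .
\end{equation}
In particular, without preload it is empty unless $q>0$.

Put $u_2'=\varepsilon v$, so that the slip velocity is $\varepsilon z$ with $z=v-w$. Coulomb's law and \eref{R} give
\begin{equation}\label{inc}
\left\{\begin{aligned}
&z'=A &&\text{if } z<0 &&\text{(negative regime, N)},\\
&z'\in[B,A] &&\text{if } z=0 &&\text{(stick regime, S)},\\
&z'=B &&\text{if } z>0 &&\text{(positive regime, P)},
\end{aligned}\right.
\end{equation}
where
\[
A=\alpha R-w',\quad B=-\beta R-w',\quad
\alpha=\frac{\mu}{J(1-\mu t)},\quad \beta=\frac{\mu}{J(1+\mu t)} .
\]
Solutions are absolutely continuous and satisfy \eref{inc} almost everywhere. The functions $A$ and $B$ are even in $\tau$ and depend smoothly on $\varepsilon$, also at $\varepsilon=0$.

\subsection{Steady state}

\begin{lemma}\label{l1}
Let $A,B$ be continuous and $2\pi$-periodic, with $A>B$ almost everywhere and $\oint A>0>\oint B$. Then \eref{inc} has exactly one $2\pi$-periodic solution $z$, and it attracts all solutions. It is nondecreasing in $A$ and $B$, and depends continuously on them in the maximum norm. Moreover, $A\ge0$ implies $z\ge0$, $B\le0$ implies $z\le0$, and $z\equiv0$ exactly when $B\le0\le A$.
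\end{lemma}

\begin{proof}
Solutions exist because the right side is bounded, upper semicontinuous and has closed convex values \cite{filippov}. Let $z,\tilde z$ be solutions for $(A,B)$ and $(\tilde A,\tilde B)$. Where $z>\tilde z$, either $z>0$, so that $z'=B$ and $\tilde z'\ge\tilde B$, or $\tilde z<0$, so that $\tilde z'=\tilde A$ and $z'\le A$. Hence
\begin{equation}\label{comp}
\big((z-\tilde z)^+\big)'\le\max(A-\tilde A,\;B-\tilde B,\;0).
\end{equation}
The period map is therefore well defined, nondecreasing and nonexpansive. It adds $\oint B$ to large positive values and $\oint A$ to large negative ones. So it has a fixed point, and every orbit converges monotonically to a fixed point.

By \eref{comp}, two periodic solutions differ by a constant $d\ge0$. If $d>0$, the lower one cannot enter $(-d,0)$, since $A=B$ would hold on an interval. Then one of the two has a fixed strict sign, contradicting $\oint A>0>\oint B$. This proves uniqueness, and monotonicity follows from \eref{comp} as $\tau\to\infty$.

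The periodic solution has a zero, so it is bounded in terms of $A$ and $B$. When $A$ and $B$ converge, \eref{comp} shows that every limit point of $z(0)$ is the fixed point of the limiting map. This gives continuity. Finally, $z$ can leave zero downward only if $A<0$ somewhere, and upward only if $B>0$ somewhere.
\end{proof}

The lemma applies throughout the contact band. From now on $z$ is the periodic solution. Since $\oint w=0$, the rotor advances by $x_{10}D$ per period, where
\[
D=\oint v=\oint z
\]
is called the \emph{step}.

\subsection{Onset of slip}

The number of slips per period is controlled by the following property.

\medskip\noindent
(H) Modulo $2\pi$, $A<0$ on an arc $(-\gamma_-,\gamma_-)$ and $A>0$ outside $[-\gamma_-,\gamma_-]$. Likewise $B>0$ on an arc $(\pi-\gamma_+,\pi+\gamma_+)$ and $B<0$ outside $[\pi-\gamma_+,\pi+\gamma_+]$. The values $\gamma_\pm=0$ are allowed.
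\medskip

Since $A>B$, two nonempty arcs have disjoint closures, so that $\gamma_-+\gamma_+<\pi$.

\begin{lemma}\label{l2}
Let $M=\mu t_0(1+1/(3J))$, and suppose that
\begin{equation}\label{amp}
J\ge1,\qquad t_1^2\ge\tfrac12,\qquad \eta\le(1-M)/10 .
\end{equation}
Then {\rm(H)} holds throughout the contact band, for every $n\ge1$. If $n=1$, then $A(0)<0$.
\end{lemma}

\begin{proof}
A subscript $C$ denotes a derivative in $C$. From \eref{w}, $|w'|\le t$ and
\[
(w')_C=t\,[1+3eC-3e^2(1-C^2)\sin^2\varphi]\ge t(1-3\eta).
\]
With $K_\pm=J\pm\mu t(J+\frac13)$,
\[
J(1-\mu t)A=\mu P(n-C)-\frac{\mu C}6-K_-w' .
\]
Here $K_-\ge J(1-M)$ and $|(K_-)_C|\le JM\eta$. Thus
\[
(K_-w')_C\ge tJ[(1-M)(1-3\eta)-M\eta]>0,
\]
and $J(1-\mu t)A$ is strictly decreasing in $C$. For $n=1$ it is negative at $C=1$.

Next,
\[
-J(1+\mu t)B=\mu P(n-C)+Y,\qquad Y=K_+w'-\frac{\mu C}6 .
\]
Since $0\le(K_+)_C\le\eta K_+$, one has $Y_C\ge K_+t(1-4\eta)-\mu/6$. Consequently
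\[
(1-C)Y_C+Y\ge K_+t\,[1-\eta(1-C)(5+C)]-\frac\mu6\ge K_+t(1-8\eta)-\frac\mu6 .
\]
Both lower bounds are positive, because $\eta\le1/10$ and $K_+t\ge\frac73\mu t^2\ge\frac76\mu$. Hence $(n-C)Y_C+Y>0$, and $Y/(n-C)$ is strictly increasing for $C<1$. Together with $B(0)<0$ and $\oint A>0>\oint B$, this proves (H).
\end{proof}

\section{Steady state analysis}

\subsection{Operation modes}

As in \cite{liu}, a mode is named by the cyclic sequence of regimes in one period.

\begin{theorem}\label{t1}
Suppose that {\rm(H)} holds, for instance because of \eref{amp}. Then the steady state is permanent stick or one of the modes
\[
{\rm NS,\quad SP,\quad NSPS,\quad NPS,\quad NSP,\quad NP}.
\]
Permanent stick occurs exactly when $B(\pi)\le0\le A(0)$. Under \eref{amp} with $n=1$, the six modes reported in \cite{liu} are therefore the only ones.
\end{theorem}

\begin{proof}
A maximal interval on which $z<0$ starts in $[-\gamma_-,\gamma_-)$ modulo $2\pi$. As $z$ decreases until the phase $\gamma_-$, the interval contains that phase. There is thus at most one such interval per period. In the same way there is at most one interval with $z>0$, and it contains $\pi+\gamma_+$.

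If only one of them occurs, it is shorter than a period because $\oint A$ and $\oint B$ are nonzero. This gives NS or SP. If both occur, each of the two gaps between them is a point or a stick interval, which gives the other four modes. The remaining statements follow from Lemmas~\ref{l1} and \ref{l2}.
\end{proof}

When both slips occur, denote their intervals by $\cN=(\tau_1,\tau_2)$ and $\cP=(\tau_3,\tau_4)$, with half-lengths $h_-$ and $h_+$. Stick is impossible inside the arcs of (H), so
\begin{gather}
\gamma_-<\tau_2<\pi+\gamma_+<\tau_4<2\pi+\gamma_-,\label{order}\\
\tau_1=\max(-\gamma_-,\tau_4-2\pi),\qquad \tau_3=\max(\pi-\gamma_+,\tau_2).\notag
\end{gather}
The ratios
\[
r_1=\frac{A(\tau_1)}{B(\tau_1)},\qquad r_2=\frac{B(\tau_3)}{A(\tau_3)}
\]
lie in $[0,1)$. They vanish exactly when $\tau_1=-\gamma_-$ and $\tau_3=\pi-\gamma_+$, respectively. Define $c_\pm\ge0$ and a positive weight $p$ by
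\begin{equation}\label{p}
\begin{aligned}
c_-&=r_2(c_++2h_+),&\qquad p&=c_-+\tau_2-\tau\ \text{ on }\cN,\\
c_+&=r_1(c_-+2h_-),& p&=c_++\tau_4-\tau\ \text{ on }\cP .
\end{aligned}
\end{equation}
This weight is the adjoint variable of the step. It gives a derivative formula that remains valid where one mode changes into another.

\begin{lemma}\label{l3}
Suppose that both slips occur at $(P,\varepsilon)$ and that {\rm(H)} holds nearby. Then $\tau_2,\tau_4$ and $D$ are locally $C^1$ functions of $(P,\varepsilon)$, and
\begin{equation}\label{der}
\partial_PD=\int_\cN p\,\partial_PA+\int_\cP p\,\partial_PB .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde A=\min(A,0)$ for $\tau<0$ and $\tilde A=A$ otherwise. Let $\tilde B=\max(B,0)$ for $\tau<\pi$ and $\tilde B=B$ otherwise. The end phases satisfy
\[
F_1:=\int_{\tau_4-2\pi}^{\tau_2}\tilde A=0,\qquad F_2:=\int_{\tau_2}^{\tau_4}\tilde B=0 .
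\]
Conversely, for any solution of these equations in the range (\ref{order}), the primitives of $\tilde A$ and $\tilde B$ have the required signs by (H) and form the steady state.

The functions $F_i$ are $C^1$, because $A$ and $B$ have finitely many zeros per period. Since $\tilde A(\tau_4-2\pi)=r_1B(\tau_4)$ and $\tilde B(\tau_2)=r_2A(\tau_2)$, their Jacobian in $(\tau_2,\tau_4)$ is $A(\tau_2)B(\tau_4)(1-r_1r_2)\ne0$. The implicit function theorem applies. For any fixed constants $c_\pm$,
\[
D=\int_{\tau_4-2\pi}^{\tau_2}(c_-+\tau_2-\tau)\tilde A+\int_{\tau_2}^{\tau_4}(c_++\tau_4-\tau)\tilde B .
\]
With the choice (\ref{p}), the derivatives of this expression in $\tau_2$ and $\tau_4$ vanish at the given point. What remains is \eref{der}.
\end{proof}

\subsection{Motion characteristics at small amplitude}

At $\varepsilon=0$ one has $t=t_0$, the coefficients $\alpha>\beta$ are constant, and
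\begin{equation}\label{harm}
A=a_0-a_1C,\qquad B=-b_0-b_1C,
\end{equation}
with
\begin{equation}\label{ab}
a_0=\alpha nP,\quad b_0=\beta nP,\quad a_1=t+\alpha(P-q),\quad b_1=t-\beta(P-q).
\end{equation}
The first lemma holds for general coefficients.

\begin{lemma}\label{l4}
Let \eref{harm} satisfy the assumptions of Lemma~\ref{l1}, with $a_i,b_i>0$ and $z\not\equiv0$. Put $\kappa_-=a_0/a_1$ and $\kappa_+=b_0/b_1$. Let $\zeta$ be the steady state for the pair $(\kappa_--C,\,-\kappa_+-C)$, and let $G_\pm=\oint\zeta^\pm$. Then $D=b_1G_+-a_1G_-$, and:
\begin{enumerate}
\item[(a)] If $\kappa_+\le\kappa_-$, then $\zeta^+(\tau+\pi)\ge\zeta^-(\tau)$. If also $a_1<b_1$, then $D>0$.
\item[(b)] If $\kappa_+\ge\kappa_-$ and $a_1>b_1$, then $D<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $b_1\zeta^+-a_1\zeta^-$ is a periodic solution of \eref{inc}, so it equals $z$. The function $-\zeta(\tau+\pi)$ is the steady state with $\kappa_-$ and $\kappa_+$ exchanged. If $\kappa_+\le\kappa_-$, monotonicity gives $\zeta(\tau)\ge-\zeta(\tau+\pi)$. Hence $G_+\ge G_-$ and $G_+>0$, which proves (a). Part (b) is symmetric.
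\end{proof}

Two elementary functions will be used:
\[
g(h)=\sin h-h\cos h,\qquad \psi(h)=\frac1h-\cot h .
\]
Both are positive and increasing on $(0,\pi)$. If $\kappa_--C$ has zero mean on $(\theta-h,\theta+h)$, then
\begin{equation}\label{trig}
\cos\theta\sin h=\kappa_-h,\qquad \cos(\theta\mp h)=\kappa_-h(\cot h\pm\tan\theta).
\end{equation}

\begin{lemma}\label{l5}
Let $\varepsilon=0$ and $q>0$, and let $P$ lie in the contact band. If $D=0$ and $z\not\equiv0$, then $q<P<q+Jt^2$ and $\partial_PD<0$.
\end{lemma}

\begin{proof}
Both slips occur. Thus $a_1>a_0$ and $b_1>b_0$, and (H) holds with $\gamma_\pm<\pi/2$. If $\kappa_+\ge\kappa_-$, then $a_1/b_1=(\alpha/\beta)(\kappa_+/\kappa_-)>1$, and Lemma~\ref{l4}(b) gives $D<0$. Hence $\kappa_+<\kappa_-$, and Lemma~\ref{l4}(a) gives
\[
\cN\subset\cP-\pi=:(s_1,s_2).
\]
The inclusion is strict, since $C$ has mean $\kappa_-$ on the first interval and $\kappa_+$ on the second. Thus $G_+>G_-$, and $D=0$ forces $a_1>b_1$, that is, $P>q$. The upper bound on $P$ follows from
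\[
\frac1{\kappa_+}-\frac1{\kappa_-}=\frac{2(q+Jt^2-P)}{nP}.
\]

\emph{Case $r_2=0$.} By \eref{ab},
\[
P\partial_PA=A+(t-\alpha q)C,\qquad P\partial_PB=B+(t+\beta q)C .
\]
Integration by parts gives $\int_\cN pA+\int_\cP pB=D=0$. Therefore \eref{der} becomes
\[
P\partial_PD=(t-\alpha q)I_--(t+\beta q)I_+,\qquad I_-=\int_\cN pC,\quad I_+=-\int_\cP pC .
\]
Here $c_-=0$, and another integration by parts gives
\[
I_-=\int_{\tau_1}^{\tau_2}(\sin\tau-\sin\tau_1),\qquad
I_+=2c_+h_+\kappa_++\int_{s_1}^{s_2}(\sin\tau-\sin s_1).
\]
The signs of $z$ on $\cN$ and $\cP$ show that the integrands exceed $\kappa_-(\tau-\tau_1)$ and $\kappa_+(\tau-s_1)$, so both are positive. Also $\sin s_1\le\sin\tau_1$, because $-\pi/2<s_1\le\tau_1<\pi/2$. The strict inclusion now yields $0<I_-<I_+$, and so $\partial_PD<0$.

\emph{Case $r_2>0$.} Now $\tau_3=\tau_2$ and $\kappa_+<-\cos\tau_2$. Write $\cN=(\theta-h,\theta+h)$. The inclusion implies $h\le\pi/2$.

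Suppose that $r_1=0$. Then $\cos\tau_1=\kappa_-$, so $\tan\theta=\psi(h)\le\psi(\pi-h)$ by \eref{trig}. Hence
\[
\kappa_+<-\cos\tau_2=\kappa_-h(\tan\theta-\cot h)\le\frac{\kappa_-h}{\pi-h}.
\]
It follows that
\[
\int_{\tau_2}^{\tau_1+2\pi}B=2b_1[\kappa_-h-\kappa_+(\pi-h)]>0 .
\]
But $B$ has zero integral on $\cP$ and is negative on $(\tau_4,\tau_1+2\pi)$, a contradiction.

Thus $r_1,r_2>0$, and the mode is NP for all nearby $P$. In this mode $h_-+h_+=\pi$ and $\kappa_-h_-=\kappa_+h_+$. Direct integration gives
\begin{equation}\label{np}
D=2\sin\theta\,[b_1g(h_+)-a_1g(h_-)],\qquad \frac{h_-}{h_+}=\frac{\beta a_1}{\alpha b_1}.
\end{equation}
Here $\sin\theta>0$, because $\int_\cN z=-2a_1g(h_-)\sin\theta$. As $P$ increases, $a_1$ and $h_-$ increase while $b_1$ and $h_+$ decrease. The bracket therefore has a negative derivative, and $\partial_PD<0$ at its zero.
\end{proof}

\begin{theorem}\label{t2}
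Fix $\varphi_0,\mu,J$ and $n$ with $q>0$ and $\mu t_0<1$, and put
\begin{equation}\label{chi}
\chi=n\mu\Big(t_0+\frac{q}{Jt_0}\Big).
\end{equation}
If $\chi\ne1$, there is $\varepsilon_0>0$ such that the following holds on the whole contact band for $0\le\varepsilon<\varepsilon_0$.
\begin{enumerate}
\item[(a)] If $\chi<1$, the rotor reverses exactly once. There is $P_*(\varepsilon)$ such that $D>0$ for $P<P_*$, $D=0$ at $P_*$, and $D<0$ for $P>P_*$ except in permanent stick. Moreover,
\[
P_*(\varepsilon)=P_*(0)+O(\varepsilon),\qquad q<P_*(0)<q+Jt_0^2 .
\]
\item[(b)] If $\chi>1$, the rotor never reverses: $D>0$ except in permanent stick.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $\varepsilon=0$. The band is $P>P_c=q/(n+1)$, and Lemma~\ref{l1} also applies at $P_c$. One has $B(\pi)>0$ exactly when
\[
P<P_+:=\frac{t+\beta q}{\beta(n+1)} .
\]
At $P=P_+$, substitution gives
\begin{equation}\label{A0}
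A(0)=\frac{2\alpha Jt}{\mu(n+1)}\,(\chi-1).
\end{equation}
At $P_c$ one has $a_1<b_1$ and $z\not\equiv0$. If $a_1\le a_0$, then $A\ge0$ and $D>0$. Otherwise $\kappa_+<\kappa_-$, and $D>0$ by Lemma~\ref{l4}(a). On $(P_c,P_+)$ the steady state is nonzero, so Lemma~\ref{l5} gives $\partial_PD<0$ at every zero of $D$. There is therefore at most one zero in this interval.

If $\chi<1$, \eref{A0} provides $P_1>P_+$ such that $A(0)<0$ and $B\le0$ for $P\in[P_+,P_1]$. There $D<0$, so $D$ has exactly one zero $P_*(0)$ in $[P_c,P_1]$. At $P_1$, $B<0$ at all phases.

If $\chi>1$, \eref{A0} provides $P_1\in(P_c,P_+)$ at which $A>0$ at all phases. Then $D(P_1)>0$. A zero below $P_1$ would be followed by negative values and hence by a second zero. So $D>0$ on $[P_c,P_1]$.

Now let $\varepsilon>0$ be small. The strict inequality $B<0$, respectively $A>0$, persists at $P_1$. It then holds for all $P\ge P_1$, since $A$ is nondecreasing and $B$ is nonincreasing in $P$. Lemma~\ref{l1} gives both claims for $P\ge P_1$.

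In case (a), $A$ and $B$ have simple zeros at $(P_*(0),0)$, so (H) holds nearby. By Lemmas~\ref{l3} and \ref{l5}, on a fixed neighborhood of $P_*(0)$ the step is strictly decreasing and has one zero $P_*(\varepsilon)=P_*(0)+O(\varepsilon)$.

Finally, by \eref{band}, any sequence of points $P\le P_1$ in the contact bands with $\varepsilon\to0$ accumulates in $[P_c,P_1]$. By the continuity in Lemma~\ref{l1}, the step has the sign of its nonzero limit at all remaining points, once $\varepsilon$ is small enough.
\end{proof}

\subsection{Reversal frequency}

\begin{corollary}\label{c1}
In case {\rm(a)}, let $h\in(0,\pi/2)$ be the unique root of
\[
\frac{h\,g(h)}{(\pi-h)\,g(\pi-h)}=\frac{1-\mu t_0}{1+\mu t_0},
\]
and put
\begin{equation}\label{Pstar}
\varrho=\frac{g(\pi-h)}{g(h)},\qquad
\hat P=q+\frac{Jt_0(1-\mu^2t_0^2)(\varrho-1)}{\mu\,[1+\mu t_0+\varrho(1-\mu t_0)]}.
\end{equation}
If $\kappa_-h\sqrt{1+\psi(\pi-h)^2}\le\sin h$ at $P=\hat P$, then $P_*(0)=\hat P$. This condition holds for small $\mu$, and the reversal frequency $\omega_*$ at $\varepsilon=0$ satisfies
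\begin{equation}\label{weak}
\lim_{\mu\to0}\omega_*^2=\frac{k}{mq+\dfrac{\pi^2}{\pi^2+4}\,m_2\tan^2\varphi_0}.
\end{equation}
\end{corollary}

\begin{proof}
At $\hat P$ one has $a_1/b_1=\varrho$ and $\kappa_-h=\kappa_+(\pi-h)$. The stated condition gives $\theta\in(0,\pi/2)$ satisfying \eref{trig}, with $\tan\theta\ge\psi(\pi-h)\ge\psi(h)$. By \eref{trig},
\[
A(\theta-h)\le0<A(\theta+h),\qquad B(\theta+h)\ge0>B(\theta-h).
\]
Thus $A$ has zero mean and one sign change on $(\theta-h,\theta+h)$, and so has $B$ on the rest of the period. Their primitives form the steady state. Its mode is NP, and $D=0$ by \eref{np}.

For small $\mu$, write $h=\pi/2-d$. As $g(\pi/2)=1$ and the slope of $g$ there is $\pi/2$, one finds $(\pi+4/\pi)d\sim2\mu t_0$ and $\varrho-1\sim\pi d$. Hence $\hat P\to q+Jt_0^2\pi^2/(\pi^2+4)$ and $\kappa_-\to0$.
\end{proof}

\subsection{Motion characteristics at finite amplitude}

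The bound $\varepsilon_0$ in Theorem~\ref{t2} is not explicit. The next result has explicit hypotheses and keeps all geometric nonlinearities. Let $\bar t$ be the value of $t$ at $C=0$.

\begin{theorem}\label{t3}
Suppose that
\[
n=1,\qquad t_1^2>\tfrac12,\qquad J\ge10,\qquad \mu t_0\le0.1,\qquad \eta\le0.01 .
\]
Then $D$ has exactly one zero $P_*$ in the contact band, with $D>0$ below it and $D<0$ above it. The mode at $P_*$ is {\rm NP}, and $0.4Jt_0^2\le P_*<0.18J\bar t/\mu$.
\end{theorem}

\begin{proof}
Condition (\ref{amp}) holds. Since $|\log(t/\bar t\,)|\le\eta|C|$, Eqs.~(\ref{w}) and (\ref{R0}) give
\begin{equation}\label{est}
\begin{gathered}
|w'/\bar t-C|\le0.0102,\qquad \mu(t_0-t_1)\le0.002,\qquad |R_0|\le t_0^2/3,\\
R_0\ge Q(t)C-\eta t_0^2/3,\qquad R_0\le0\ \text{ for }C\le0 .
\end{gathered}
\end{equation}
Also $\oint R_0=\frac13\oint et^2\sin^2\tau$, so the mean $\bar R$ of $R$ satisfies $0\le\bar R-P\le\eta t_0^2/6$. Furthermore,
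\begin{equation}\label{apm}
\alpha-\beta=\mu t(\alpha+\beta),\qquad \frac{2\mu}J\le\alpha+\beta\le\frac{2\mu}{0.99J}.
\end{equation}
Put $\sigma=\mu P/(J\bar t)$ and $\bar\sigma=\mu\bar R/(J\bar t)$.

\emph{Step 1: $D<0$ if $\sigma\ge0.18$.} By \eref{est}, $\beta|R_0|\le\alpha|R_0|\le0.0038\,\bar t$. Hence
\[
\frac A{\bar t}\le\frac{\sigma(1-C)}{0.9}-C+0.014,\qquad
\frac B{\bar t}\le-\frac{\sigma(1-C)}{1.1}-C+0.014 .
\]
The right sides have the form (\ref{harm}), with
\[
a_0=\frac\sigma{0.9}+0.014,\quad a_1=1+\frac\sigma{0.9},\quad
b_0=\frac\sigma{1.1}-0.014,\quad b_1=1-\frac\sigma{1.1}.
\]
By monotonicity it suffices to show that their step is negative. Note that $a_0<a_1$. If $b_1\le b_0$, the second majorant is nonpositive and Lemma~\ref{l1} applies. Otherwise $\kappa_+-\kappa_-$ has the sign of $2\sigma^2-0.2028\sigma-0.02772$, which is positive for $\sigma\ge0.18$. Then Lemma~\ref{l4}(b) applies.

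\emph{Step 2: if $\sigma\le0.18$ and $D\le0$, then $P\ge0.4Jt_0^2$.} Let $W=\oint(v')^+=\oint(v')^-$. This number bounds the oscillation of $v$. Since $-\beta R\le v'\le\alpha R$,
\[
J[(1-\mu t)(v')^++(1+\mu t)(v')^-]\le\mu R .
\]
Integration gives $W\le\pi\mu\bar R/(0.999J)$, so $W/t_1\le3.177\bar\sigma$. As $\bar\sigma\le0.18002$, the angle $\delta=\arcsin(W/t_1)$ satisfies
\[
\delta\le0.61,\qquad \delta\le3.4\bar\sigma .
\]
If $D\le0$, then $v\le W$. On $(\delta,\pi-\delta)$ one has $w>W$, and therefore $v'=\alpha R$. Elsewhere $v'\ge-\beta R$. Using $\oint v'=0$, evenness and \eref{est},
\[
\int_0^\pi(\alpha-\beta)R\le\Big(\int_0^\delta+\int_{\pi-\delta}^\pi\Big)(\alpha+\beta)R
\le\frac{2\mu\delta}{0.99J}\Big(2P+\frac{t_0^2}3\Big).
\]
The left side is at least $2\pi\mu^2t_1\bar R/J$. Inserting $\delta\le3.4\bar\sigma$ gives
\[
2P+\frac{t_0^2}3\ge\frac{0.99\pi}{3.4}\,Jt_1\bar t\ge0.88Jt_0^2 .
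\]
Since $J\ge10$, the claim follows.

By \eref{R0}, the value $P=t_0^2$ lies in the contact band. It has $\sigma<0.18$, so $D>0$ there. With Step 1, a zero of $D$ exists, and every zero satisfies the stated bounds.

\emph{Step 3: the mode at a zero.} At a zero, Step 2 implies
\[
t_0^2/3\le P/12,\qquad \mu t_0\le2.5\sigma,\qquad \delta\le3.41\sigma,\qquad |v|\le W .
\]
Hence $z$ can vanish only within $\delta$ of the phases $0$ and $\pi$. On these two arcs,
\[
|C|\ge0.819,\qquad 0.8\,\bar t\le|w'|\le1.02\,\bar t,\qquad \beta R\le\alpha R\le0.42\,\bar t .
\]
So $A<0$ on the first arc and $B>0$ on the second, and the mode is NP. The velocity $v$ increases on $\cN$, decreases on $\cP$ and has zero mean. Thus $w(\tau_1)<0<w(\tau_2)$, that is,
\[
\tau_1=-\delta_1,\qquad \tau_2=\pi-\delta_2,\qquad 0<\delta_1,\delta_2\le\delta .
\]
It follows that $R(\tau_1)\le0.27P$ and $R(\tau_2)\ge1.73P$, while $|B(\tau_1)|\ge0.8\,\bar t$ and $A(\tau_2)\le1.44\,\bar t$. Since $A-B=(\alpha+\beta)R$,
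\[
1-r_1\le0.69\sigma,\qquad 1-r_2\ge2.4\sigma .
\]
Put $\hat p=c_-+2h_-$. By \eref{p}, $c_+=r_1\hat p$ and $\hat p\le2\pi+r_2\hat p$. Therefore
\begin{equation}\label{phat}
\hat p\le2.62/\sigma,\qquad (1-r_1)\hat p\le1.81 .
\end{equation}

\emph{Step 4: $\partial_PD<0$ at a zero.} By \eref{der}, $\partial_PD=E_--E_+$, where
\[
E_-=\int_\cN p\,\alpha(1-C),\qquad E_+=\int_\cP p\,\beta(1-C).
\]
Let $U_-$ and $U_+$ be the same integrals without the factor $p$. The center $\theta$ of $\cN$ lies in $(0,\pi/2)$, and
\begin{align*}
\int_\cN(\tau-\theta)(1-C)&=2g(h_-)\sin\theta>0,\\
\int_\cP(\tau-\theta-\pi)(1-C)&=-2g(h_+)\sin\theta<0 .
\end{align*}
Each of $\alpha,\beta$ varies over the period by a factor less than $1.003$. Hence
\begin{equation}\label{EE}
E_-\le(\hat p-0.997h_-)U_-,\qquad E_+\ge(r_1\hat p+0.997h_+)U_+ .
\end{equation}
Periodicity of $v$ gives $\int_\cN\alpha R=\int_\cP\beta R$. By evenness,
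\[
P(U_+-U_-)=\int_0^\pi(\alpha-\beta)R_0+\int_0^{\delta_1}(\alpha+\beta)R_0-\int_{\pi-\delta_2}^\pi(\alpha+\beta)R_0 .
\]
The last integral is nonpositive. Also $\int_0^\pi(\alpha-\beta)Q(t)C\ge0$, because $(\alpha-\beta)Q(t)$ is increasing in $C$. Eqs.~(\ref{est}) and (\ref{apm}) therefore give
\[
U_+-U_-\ge-\frac{\eta t_0^2}{3P}\,\frac{2\mu}{0.99J}\,(\pi\mu t_0+\delta)\ge-0.019\,\frac{\sigma\mu}J .
\]
As $U_-\ge(\mu/J)\int_0^{\pi-0.61}(1-C)\ge1.95\mu/J$, this yields $U_+\ge(1-0.01\sigma)U_-$. Combining it with Eqs.~(\ref{phat}) and (\ref{EE}),
\[
\frac{E_+-E_-}{U_-}\ge0.997\pi-(1-r_1)\hat p-0.01\sigma(\hat p+\pi)\ge3.13-1.81-0.04>0 .
\]
Every zero of the continuous function $D$ thus has a negative derivative, so there is only one.
\end{proof}

The reference design of \cite{liu} has
\[
n=1,\quad \varphi_0=\pi/4,\quad \mu=0.1,\quad J=100,\quad \varepsilon=0.002,\quad k/m=5\times10^8\,{\rm s}^{-2}.
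\]
Here $\eta<0.006$ and $t_1^2>0.97$, so Theorems~\ref{t1} and \ref{t3} apply. This design therefore reverses exactly once, at a frequency between $260$ and $570$ Hz. Corollary~\ref{c1} gives $h\approx1.525$, $\varrho\approx1.1535$ and $\hat P\approx71.2$, so the small amplitude value is about $420$ Hz. This agrees with the signs reported in \cite{liu}, which are negative at $185$ Hz and positive at $2000$ Hz. By \eref{band}, continuous contact is impossible above about $12.6$ kHz.

\section{Conclusions and discussions}

In this contribution, the operation modes and the reversal observed numerically in \cite{liu} have been placed on an analytical basis. The list of modes is complete under an explicit amplitude bound. The reversal is unique at small amplitude whenever $\chi<1$, and at finite amplitude in the region of Theorem~\ref{t3}. Three points deserve comment.

Firstly, $\chi$ provides a design criterion. A small amplitude motor can be reversed by frequency alone if $\chi<1$, and not if $\chi>1$. Preload and friction enter $\chi$ as a product, so enough preload removes the backward motion. With the other reference parameters fixed, this happens at $n\approx10$.

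Secondly, the two directions occupy one frequency interval each. In the small amplitude limit their common boundary lies above $\sqrt{k/(mq+m_2t_0^2)}$, the natural frequency of the rod and rotor in stick. For weak friction and a light rod, \eref{weak} shows that the ratio of the two frequencies tends to $\sqrt{1+4/\pi^2}\approx1.19$.

Finally, the scope of the results is limited in several ways. Outside the region of Theorem~\ref{t3}, the amplitude bound for uniqueness is not explicit, and the borderline $\chi=1$ is not treated. The closed form (\ref{Pstar}) holds in the limit $\varepsilon\to0$ when the reversal occurs in mode NP. External loads, and flight with impacts beyond the contact band, remain to be studied.

\end{document}
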